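\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HF}{\underline{HF}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bw}{\mathbf{w}}

\title{A Short Proof of Genus One Excision in Heegaard Floer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y_2$ be obtained from a closed, oriented 3-manifold $Y_1$ by cutting along two non-separating tori and regluing crosswise. Bagherifard's excision theorem states that the Heegaard Floer homology groups of $Y_1$ and $Y_2$, twisted with Novikov coefficients, are isomorphic through cobordism maps. We give a short proof from the formal properties of the graph TQFT and the Floer homology of the 3-torus. One short exact sequence replaces the cotrace formula and the holomorphic curve computations at the center of the earlier proof. We also supply a cobordism in the case where the twisting classes do not extend over the usual one.
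\end{abstract}

\section{Introduction}

An excision theorem says that a Floer homology group does not change when a 3-manifold is cut along two surfaces and reassembled the other way. The setting is as follows. Let $Y_1$ be a closed, oriented 3-manifold with one or two components. Let $\Sigma_1,\Sigma_2\subset Y_1$ be disjoint, closed, connected, oriented, non-separating surfaces whose union $F$ meets every component, and fix an orientation-preserving diffeomorphism $h:\Sigma_1\to\Sigma_2$. Cutting along $F$ produces a manifold $Y'$ with four boundary components. Use $h$ to glue the positive side of each of the two surfaces to the negative side of the other. The resulting closed manifold $Y_2$ is the \emph{excision} of $Y_1$ along $\Sigma_1$ and $\Sigma_2$. It contains a copy of $F$.

The first excision theorem, for tori in instanton homology, is due to Floer (see \cite{BD}). Kronheimer and Mrowka treated surfaces of higher genus, and also tori in monopole Floer homology with local coefficients (see \cite[Section 3]{KM}). In Heegaard Floer theory, the case of genus at least two was proved by Li and Ye using Zemke's graph TQFT (see \cite[Theorem 3.30]{LY} and \cite[Theorem A.1.30]{Ye}). Bagherifard adapted their argument to tori, with coefficients twisted in the Novikov field $\Lambda$. The purpose of this paper is to give a simpler proof of her theorem.

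\begin{thm}[{\cite[Theorem 1.2]{B}}]\label{main}
Suppose that $\Sigma_1$ and $\Sigma_2$ are tori. Let $\omega_i\in H^2(Y_i;\mathbb{R})$, $i=1,2$, have the same restriction to $Y'$ and the same nonzero restriction to $F$. Then
\[
\HF(Y_1;\Lambda_{\omega_1})\cong\HF(Y_2;\Lambda_{\omega_2}),
\]
and both the isomorphism and its inverse are induced by restricted graph cobordisms.
\end{thm}

Here $\HF$ stands for $\HF_{red}=\HF^+\cong\HF^-$. As in \cite{B}, cobordism maps are considered up to units of $\Lambda$. Proposition \ref{iso} makes this precise.

We keep the plan of Floer and of Kronheimer and Mrowka. The excision cobordism, followed by its reverse, contains a neck $T^3\times[0,1]$. Replacing the neck by two copies of $T^2\times D^2$ gives a product cobordism, so one has to compare the invariants of these two pieces. We place graphs in the pieces as in \cite{Ye,B}. In those works the invariant of the neck is computed explicitly. This takes Zemke's formula for the cotrace cobordism, and a neck-stretching analysis of the transition map between two differently stabilized Heegaard diagrams. A separate argument shows that the invariant of $T^2\times D^2$ is nonzero.

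We need none of these three steps. The two invariants lie in a one-dimensional vector space, and it is enough to know that the invariant of the neck is nonzero. If it were zero, a certain stabilization map would factor through a homomorphism
\[
\Lambda[[U_1,U_2]]/(U_1)\longrightarrow\Lambda[[U_1,U_2]]/(U_2).
\]
Every such homomorphism vanishes, and the stabilization map does not. This is Lemma \ref{neck}. Like \cite{B}, we take the twisted graph TQFT as given.

We also address two points that are passed over in \cite{B}. First, the twisted composition law applies to one intermediate $\Spinc$ structure at a time, and we use the adjunction inequality to assemble the pieces. Second, the classes $\omega_1$ and $\omega_2$ need not extend over the usual excision cobordism (see Remark \ref{extension}). In that case we perform four auxiliary excisions, which change the class and leave the 3-manifold unchanged.

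The following consequence is included as an illustration, with no claim of novelty (compare \cite[Section 3]{AP} and \cite[Remark 3.9]{B}).

\begin{cor}\label{reglue}
Let $Y$ be connected, and let $\widetilde Y$ be obtained by cutting $Y$ along a torus $\Sigma$ and regluing by an orientation-preserving diffeomorphism. Suppose that $\omega\in H^2(Y;\mathbb{R})$ and $\widetilde\omega\in H^2(\widetilde Y;\mathbb{R})$ agree on $Y\setminus\Sigma$, and that $\omega(\Sigma)\neq0$. Then $\HF(Y;\Lambda_\omega)\cong\HF(\widetilde Y;\Lambda_{\widetilde\omega})$, and $U$ acts as zero on both groups.
\end{cor}

\emph{Outline of the paper.} Section \ref{background} lists the facts from twisted Heegaard Floer theory that we use. Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{applications} that of Corollary \ref{reglue}.

\section{Background on twisted Heegaard Floer theory}\label{background}

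Let $\Lambda$ be the field of series $\sum_{r\in\mathbb{R}}a_rt^r$, $a_r\in\mathbb{F}_2$, with finitely many nonzero terms below any given exponent. Put $R=\Lambda[[U_1,U_2]]$. The symbol $\doteq$ means equality up to a factor $t^z$, $z\in\mathbb{R}$.

\subsection{Twisted Heegaard Floer homology groups}

Let $Y$ be a closed, oriented 3-manifold with a closed 2-form $\omega$ and a finite set $\bw$ of basepoints meeting every component. Each basepoint has a \emph{color}, $1$ or $2$. For $\fs\in\Spinc(Y)$, let $C(Y,\bw,\fs)$ be the twisted minus complex of a weakly admissible Heegaard diagram. It is a finitely generated free $R$-module. A disk is counted with weight $t^aU_1^{m_1}U_2^{m_2}$, where $a$ is the $\omega$-area of the associated 2-chain in $Y$ and $m_i$ is its total multiplicity at the basepoints of color $i$. Disjoint unions correspond to tensor products over $R$, and $C(\emptyset)=R$. We write $H(Y,\bw,\fs)$ for the homology, and omit $\fs$ for the direct sum over all $\Spinc$ structures. Only finitely many summands are nonzero.

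For connected $Y$, one basepoint and one variable give the usual $\Lambda[[U]]$-module $\HF^-(Y;\Lambda_\omega)$. Thus the minus and infinity groups are always completed in $U$. If $[\omega]\neq0$, then $\HF^\infty(Y;\Lambda_\omega)=0$ (compare \cite[Section 8]{JM}). Indeed, in each $\Spinc$ structure the totally twisted $HF^\infty$ is $\mathbb{F}_2[U,U^{-1}]$, on which $H^1(Y;\mathbb{Z})$ acts by powers of $U$ (see \cite{OSprop}), while $t^r-U^m$ is invertible in $\Lambda((U))$ for $r\neq0$. The connecting homomorphism is therefore an isomorphism
\begin{equation}\label{plusminus}
\HF^+(Y;\Lambda_\omega)\cong\HF^-(Y;\Lambda_\omega)
\end{equation}
of finite-dimensional vector spaces, natural under cobordism maps. This is the group $\HF(Y;\Lambda_\omega)$. For disconnected $Y$ one takes the tensor product over $\Lambda$.

\textbf{Free stabilization.} Let $Y$ be connected, and let $w$ and $p$ be basepoints of different colors. For a suitable diagram, $C(Y,\{w,p\})=C(Y,w)\theta^+\oplus C(Y,w)\theta^-$, with
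\[
\partial(x\theta^+)=(\partial x)\theta^+,\qquad
\partial(x\theta^-)=(\partial x)\theta^-+(U_1+U_2)\,x\theta^+.
\]
This is \cite[Proposition 6.5]{OSlinks}. Its proof counts disks one homotopy class at a time. The classes that it matches or cancels differ by 2-cycles lying in a ball or in a handlebody, and these have zero $\omega$-area. So the formula holds with twisted coefficients after rescaling $\theta^-$, as is also observed in \cite{B}.

The free stabilization maps are $S^+_p(x)=x\theta^+$ and $S^-_p(x\theta^++y\theta^-)=y$. By definition they form a short exact sequence of complexes
\begin{equation}\label{ses}
0\longrightarrow C(Y,w)\xrightarrow{\ S^+_p\ }C(Y,\{w,p\})\xrightarrow{\ S^-_p\ }C(Y,w)\longrightarrow0.
\end{equation}
The connecting homomorphism is multiplication by $U_1+U_2$, which is injective on $H(Y,w)=\HF^-(Y;\Lambda_\omega)\otimes_{\Lambda[[U]]}R$. Hence $S^+_p$ induces a surjection
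\begin{equation}\label{onto}
H(Y,w)\longrightarrow H(Y,\{w,p\})\cong H(Y,w)/(U_1+U_2)\cong\HF^-(Y;\Lambda_\omega).
\end{equation}
Now suppose that $Y$ has one or two components, that $[\omega]\neq0$ on each, and that $\bw$ consists of one basepoint of each color. By \eqref{onto} in the connected case, and by the K\"unneth formula in the disconnected case,
\begin{equation}\label{identify}
H(Y,\bw)\cong\HF(Y;\Lambda_\omega).
\end{equation}

\textbf{Tori.} We use the genus one case of the adjunction inequality \cite[Theorem 7.1]{OSprop}: if $\langle c_1(\fs),[S]\rangle\neq0$ for an embedded torus $S\subset Y$, then $\HF^+(Y,\fs)=0$. This holds with any twisted coefficients, since its proof produces a diagram with no generators in $\fs$. We also use one computation.

\begin{thm}[{\cite[Theorem 1.3]{AP}; for $T^3$ see also \cite[Theorem 10.1]{JM}}]\label{bundle}
If $M$ is an oriented torus bundle over the circle and $[\omega]$ is an integral class which is nonzero on the fiber, then $\HF^+(M;\Lambda_\omega)\cong\Lambda$.
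\end{thm}

Rescaling the exponents of $t$ gives the same result for nonzero real multiples of such classes.

\subsection{Twisted graph cobordisms}

A \emph{graph cobordism} $(W,\Gamma)$ is an oriented cobordism with an embedded ribbon graph that meets every component of $W$ and meets $\partial W$ in the basepoints. The ends of $W$ may be disconnected or empty, and edges may terminate in the interior. Each component of $\Gamma$ has a color, shared by the basepoints on it. The cobordism is \emph{restricted} if $W$ is built from $Y\times[0,1]$ with handles of index 1, 2 and 3 that miss $\Gamma=\bw\times[0,1]$.

Fix a closed 2-form on $W$, and a set $\mathfrak{T}\subset\Spinc(W)$ whose elements all have the same restriction to $\partial W$. These data determine an $R$-linear chain map between the complexes of the ends, up to homotopy and a factor $t^z$. We write $F_{W,\Gamma,\mathfrak{T}}$ for the map on homology, and often omit $\Gamma$. The chain maps have the following properties, up to the same ambiguity.

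\begin{itemize}
\item[(G1)] They are invariant under diffeomorphisms and under isotopies of $\Gamma$. A product cobordism with the pulled-back form induces the identity, and a disjoint union induces the tensor product. Identifying or exchanging colors has the effect of substituting the variables accordingly. A single arc between connected ends gives the Ozsv\'ath--Szab\'o map. A product cobordism with one extra arc, from an interior point to a point $p$ in the outgoing (resp.\ incoming) end, induces $S^+_p$ (resp.\ $S^-_p$).
\item[(G2)] If $\mathfrak{T}$ is partitioned into subsets, its map is the $(U_1,U_2)$-adically convergent sum of suitable representatives of their maps. If $W=W_2\circ W_1$, and $\mathfrak{T}_1$, $\mathfrak{T}_2$ restrict to the same $\Spinc$ structure on the middle 3-manifold, then the composite of their maps is the map for the set of $\fu\in\Spinc(W)$ with $\fu|_{W_i}\in\mathfrak{T}_i$, $i=1,2$.
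\item[(G3)] They are unchanged by adding a \emph{trivial strand}, that is, an edge from $\Gamma$ to a new interior vertex of valence one.
\end{itemize}

See \cite[Theorems A--C and Lemma 7.15]{Zgraph} for the colored graph TQFT. For twisted coefficients see \cite[Section 3]{JZ} and \cite[Section 12]{Zdual}, in particular Lemmas 12.4 and 12.5 of the latter.

Let $F_W(\fv,\fs)$ be the map for the set of all $\Spinc$ structures that restrict to $\fs$ on the incoming end and to $\fv$ on the outgoing end. The \emph{map induced by} $(W,\Gamma)$ is the matrix with these entries. Each entry is defined up to a power of $t$, and we call a choice of these powers a \emph{normalization}.

\subsection{Adjunction for cobordism maps}

The next lemma is the familiar four-dimensional adjunction argument, in the form that we need.

\begin{lemma}\label{adjunction}
Let $X$ be a connected cobordism whose graph consists of two arcs of different colors, each running from the incoming end to the outgoing end. Suppose that $[\omega]$ is nonzero on the incoming end. Let $S\subset X$ be an embedded torus with trivial normal bundle. If $\fu\in\Spinc(X)$ and $\langle c_1(\fu),[S]\rangle\neq0$, then $F_{X,\fu}=0$.
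\end{lemma}

\begin{proof}
If an end has two components, split off a 1-handle or a 3-handle that joins them and misses $S$ and the graph. The structure $\fu$ is determined by its restrictions to the pieces, so by (G2) we may assume that both ends are connected.

Let $\gamma$ be the first arc. Sliding a free endpoint along the second arc shows that $F_{X,\fu}\circ S^+\doteq S^+\circ F_{X,\gamma,\fu}$. By \eqref{onto} and \eqref{plusminus}, it suffices to prove that the Ozsv\'ath--Szab\'o map of $(X,\fu)$ vanishes on $\HF^+$.

Let $Y$ be the incoming end. A regular neighborhood of the union of $Y$, $S$ and an arc joining them is a cobordism from $Y$ to $Y\#T^3$. The composition law with totally twisted coefficients \cite[Theorem 3.9]{OStri} says that the map of a single $\Spinc$ structure factors through a twisted Floer group of any such intermediate 3-manifold, in the restricted $\Spinc$ structure. That group is zero by the adjunction inequality, because $Y\#T^3$ contains a parallel copy of $S$.
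\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $T=\mathbb{R}^2/\mathbb{Z}^2$, and fix a nonzero constant 2-form $\sigma$ on $T$. Unless stated otherwise, a product of $T$ with another manifold carries the pullback of $\sigma$. Put $Z=T\times S^1$, and let $\fs_0$ be its unique $\Spinc$ structure with $c_1=0$. By Theorem \ref{bundle} and the adjunction inequality, $\HF^-(Z;\Lambda_\sigma)\cong\Lambda$ is supported in $\fs_0$. Take distinct points $p_1,p_2\in Z$, with $p_i$ of color $i$. Since $\Lambda[[U]]$ is a principal ideal domain,
\begin{equation}\label{torus}
C_i:=C(Z,p_i,\fs_0)\simeq\big(R\xrightarrow{\ U_i\ }R\big).
\end{equation}
The same holds for $-Z$, by a reflection of $S^1$.

Consider two cobordisms from $\emptyset$ to $(-Z,p_1)\amalg(Z,p_2)$,
\[
N=Z\times[0,1],\qquad D=(T\times D^2)\amalg(T\times D^2).
\]
In each, the graph consists of two short disjoint arcs from interior points to $p_1$ and $p_2$. Each has exactly one $\Spinc$ structure that restricts to $\fs_0$ on both boundary components. Let $n$ and $e$ be the images of $1\in R$ under the corresponding chain maps of $N$ and $D$.

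\begin{lemma}\label{neck}
There is $\mu\in\Lambda$ such that $e$ is homologous to $\mu n$. The same relation holds for every coloring of the two arcs.
\end{lemma}

\begin{proof}
By \eqref{torus}, the complex containing $n$ and $e$ is homotopy equivalent to the Koszul complex of $U_1,U_2$. Its homology is $R/(U_1,U_2)=\Lambda$. So for the first assertion it is enough to show that $n$ is not a boundary.

Suppose that it is. Form the composite cobordism
\[
Z\xrightarrow{\ \id\,\amalg\, N\ }Z\amalg-Z\amalg Z\longrightarrow Z,
\]
where the second step joins the first two components by a cylinder containing the arc $p_1\times[0,1]$. By (G1) and (G2), the composite induces a null-homotopic map $C_1\to C_2$. On the other hand, it is a cylinder on $Z$ with two arcs. One runs from the incoming point $p_1$ to an interior point, and the other from an interior point to the outgoing point $p_2$. Sliding the free endpoints past each other, we conclude that
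\[
S^-_{p_1}\circ S^+_{p_2}:\ C_1\longrightarrow C(Z,\{p_1,p_2\},\fs_0)\longrightarrow C_2
\]
is null-homotopic.

Write this map as $\partial\kappa+\kappa\partial$. Since $C_1$ is free and $S^-_{p_1}$ is onto, $\kappa=S^-_{p_1}\widetilde\kappa$ for some $R$-linear map $\widetilde\kappa$. The chain map $S^+_{p_2}+\partial\widetilde\kappa+\widetilde\kappa\partial$ takes values in $\ker S^-_{p_1}$, which is a copy of $C_2$ by \eqref{ses}. On homology, $S^+_{p_2}$ therefore factors through an $R$-linear map
\[
H_*(C_1)=R/(U_1)\longrightarrow R/(U_2)=H_*(C_2).
\]
This map is zero, because $U_1$ annihilates the source and acts injectively on the target. But by \eqref{onto}, $S^+_{p_2}$ maps $H_*(C_1)$ onto $\HF^-(Z;\Lambda_\sigma)\cong\Lambda$. This is a contradiction.

The second assertion follows by substituting variables in the relation $e+\mu n=\partial b$.
\end{proof}

The cylinder with two arcs in this proof is Zemke's broken path cobordism. Its map is computed in \cite{Zgraph,Zdual}, but we have not used that computation.

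\medskip

We now allow several excisions at once. Let $Y$ be a closed, oriented 3-manifold with a closed 2-form $\omega$ and basepoints $\bw=\{w_1,w_2\}$, where $w_i$ has color $i$. Suppose that
\[
Y=K\cup(T\times J),
\]
where $J$ consists of $k\geq1$ pairs of oriented intervals, $\bw\subset K$, and $\omega=\sigma$ near $T\times J$. Let $J^*$ be obtained by replacing each pair $[a,b]\amalg[a',b']$ with $[a,b']\amalg[a',b]$, and let $P$ be the union of the $k$ saddles from $J$ to $J^*$. Set
\[
Y^*=K\cup(T\times J^*),\qquad W=(K\times[0,1])\cup(T\times P),\qquad\Gamma=\bw\times[0,1].
\]
The forms $\omega|_K$ and $\sigma$ define closed 2-forms on $Y^*$ and $W$. We assume that $W$ is connected and that $\bw$ meets every component of $Y$ and of $Y^*$. Each such component then contains one of the tori, so \eqref{identify} applies to both ends.

A saddle is a product with one band attached. The product of $T$ with a band consists of one 1-handle, two 2-handles and one 3-handle. Hence $(W,\Gamma)$ is a restricted graph cobordism. The same construction applied to $Y^*$ returns $Y$, and gives the reversed cobordism $\overline W$.

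\begin{prop}\label{iso}
For every normalization, the map $H(Y,\bw)\to H(Y^*,\bw)$ induced by $W$ is an isomorphism. The constant $\mu$ is nonzero, and the inverse is $\mu^k$ times the map induced by $\overline W$, suitably normalized.
\end{prop}

\begin{proof}
Let $X=\overline W\circ W$. A saddle followed by its reverse is an annulus, which we view as two squares joined by a tube. So $X$ contains $k$ disjoint copies of $N$, and replacing each of them by $D$ gives $Y\times[0,2]$ with the pullback of $\omega$.

Let $X_0$ be the complement of the interiors of these necks. It is also the complement of neighborhoods of $2k$ tori in $Y\times[0,2]$, so each of its components meets the graph $\bw\times[0,2]$. Join the basepoints of every $\partial N$ to this graph by disjoint edges in $X_0$, and color them accordingly. This makes $X_0$ a graph cobordism from the union of $Y$ and $k$ copies of $-Z\amalg Z$ to $Y$. Gluing in copies of $N$ or of $D$ recovers $X$ or $Y\times[0,2]$, with $2k$ trivial strands. By (G3) these strands can be ignored.

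We first determine which $\Spinc$ structures on $X$ contribute. Suppose that $F_{X,\fu}\neq0$. Applying Lemma \ref{adjunction} to the three coordinate tori of $Z$, we see that $\fu$ restricts to $\fs_0$ on each neck. Then $\fu|_{X_0}$ extends over the copies of $D$, and so over $Y\times[0,2]$. Therefore
\begin{equation}\label{support}
F_{X,\fu}\neq0\quad\Longrightarrow\quad
\fu\text{ is }\fs_0\text{ on the necks and has equal restrictions to the two ends.}
\end{equation}

Next fix $\fs$ with $H(Y,\bw,\fs)\neq0$. By the adjunction inequality, $c_1(\fs)$ vanishes on the excision tori. Hence the pullback of $\fs$ to $Y\times[0,2]$ restricts to $\fs_0$ on each copy of $\pm Z$. Let $\mathfrak{T}$ be the set of $\Spinc$ structures on $X_0$ that restrict to $\fs$ on both copies of $Y$ and to $\fs_0$ on each copy of $\pm Z$. As maps on $H(Y,\bw,\fs)$,
\begin{equation}\label{cut}
\id\ \doteq\ F_{X_0,\mathfrak{T}}(\,\cdot\otimes e^{\otimes k})
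\ =\ \mu^kF_{X_0,\mathfrak{T}}(\,\cdot\otimes n^{\otimes k})
\ \doteq\ \mu^kF_X(\fs,\fs).
\end{equation}
The first step uses (G1) and (G2), the second is Lemma \ref{neck}, and the third uses (G2) and \eqref{support}. Taking $Y=Z$, with two fibers as the tori, shows that $\mu\neq0$.

Finally, fix a normalization for $W$. By (G2), the composite $F_{\overline W}(\fr,\fv)F_W(\fv,\fs)$ is, up to a power of $t$, the map of $X$ for the set of structures that restrict to $\fs$, $\fv$ and $\fr$ on $Y$, $Y^*$ and $Y$. For $\fr\neq\fs$ it vanishes by \eqref{support}. For $\fr=\fs$, as $\fv$ varies, these sets partition the set that defines $F_X(\fs,\fs)$. So \eqref{cut} gives real numbers $z(\fs,\fv)$ with
\[
\mu^k\sum_{\fv}t^{z(\fs,\fv)}F_{\overline W}(\fs,\fv)\,F_W(\fv,\fs)=\id.
\]
Absorbing $t^{z(\fs,\fv)}$ into the entry $F_{\overline W}(\fs,\fv)$, we obtain $\mu^kF_{\overline W}F_W=\id$. In particular $F_W$ is injective. Exchanging $Y$ and $Y^*$ gives an injection in the other direction. Both spaces are finite-dimensional, so $F_W$ is an isomorphism with inverse $\mu^kF_{\overline W}$.
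\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The four boundary tori of $Y'$ are paired in one way in $Y_1$ and in the other way in $Y_2$. Since $\omega_1$ and $\omega_2$ agree on $Y'$, the class $\omega_1$ takes the same value on $\Sigma_1$ and $\Sigma_2$. This value is nonzero, and we choose $\sigma$ to have it as its integral. Identify $\Sigma_1$ with $T$, and then $\Sigma_2$ with $T$ by means of $h$. Represent $\omega_1$ by a closed form $\omega$ that equals $\sigma$ on disjoint collars of the two tori. The manifold $Y'$ has at most two components. Choose $w_1,w_2$ outside the collars so that each component contains one of them.

The excision turns $\omega$ into a closed form on $Y_2$. Let $\omega_2'$ be its class. If $\omega_2'=\omega_2$, the theorem follows from \eqref{identify} and Proposition \ref{iso} with $k=1$.

In general, choose a slab $V_i=T\times[0,5]$ in the collar of $\Sigma_i$, on its positive side, and let $s$ be the coordinate on $[0,5]$. In $Y_2$ these two slabs are parallel to the two components of $F$. The difference $\omega_2-\omega_2'$ vanishes on $Y'$, so it comes from
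\[
H^2(V_1,\partial V_1;\mathbb{R})\oplus H^2(V_2,\partial V_2;\mathbb{R})\cong H^1(T;\mathbb{R})\oplus H^1(T;\mathbb{R}).
\]
Thus there are constant 1-forms $a_1,a_2$ on $T$ such that $\omega_2-\omega_2'$ is represented by the form equal to $\rho(s)\,ds\wedge a_i$ on $V_i$ and to zero elsewhere. Here $\rho$ is any function of integral $1$ supported in $(0,5)$.

For $j=1,2$, let $\rho_j$ be a function of integral $\frac12$ supported in $(j,j+1)$. On each $V_i$, add $(\rho_1-\rho_2)\,ds\wedge a_i$ to $\omega$. This term has a primitive supported in $V_i$, so the new form still represents $\omega_1$. Now perform two more excisions in each slab: one along $T\times\{1\}$ and $T\times\{3\}$ using $-\id_T$, and one along $T\times\{2\}$ and $T\times\{4\}$ using $\id_T$. Both maps preserve $\sigma$, so these excisions are of the kind allowed in Proposition \ref{iso}. They reassemble the blocks $B_j=T\times[j,j+1]$ in the order
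\[
B_0\xrightarrow{\ -\id\ }B_3\xrightarrow{\ \id\ }B_2\xrightarrow{\ -\id\ }B_1\xrightarrow{\ \id\ }B_4,
\]
where each arrow records the map gluing the top of one block to the bottom of the next. Reparametrizing $B_2$ and $B_3$ by $-\id_T$ identifies the result with $V_i$, relative to the boundary. This reverses the sign of $a_i$ on $B_2$ and keeps it on $B_1$. The form on $V_i$ therefore becomes $\sigma+\rho(s)\,ds\wedge a_i$, with $\int\rho=\frac12+\frac12=1$.

Together, the five excisions turn $Y_1$ into $Y_2$, and a representative of $\omega_1$ into a representative of $\omega_2$. The associated cobordism is connected, because $F$ meets every component of $Y_1$. The theorem follows from \eqref{identify} and Proposition \ref{iso} with $k=5$.
\end{proof}

\begin{remark}\label{extension}
Let $W$ be the usual excision cobordism, with $k=1$. Suppose that $\omega_1$ and $\omega_2$ extend to a class on $W$. Since $P$ is contractible and the rest of $W$ is a product, this class is represented by a form of the kind used in Proposition \ref{iso}. So $W$ itself induces the isomorphism, as in \cite{B}.

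The proof in \cite{B} assumes that such an extension always exists, but this does not follow from the hypotheses. Take two fibers in $Y_1=T\times S^1$, with $h=\id$. Then $Y_2=Z\amalg Z$, and $W$ is the product of $T$ with a pair of pants. Let $\omega_1=[\sigma+ds\wedge a]$, where $a\neq0$ is a constant 1-form on $T$, and let $\omega_2=[\sigma]\oplus[\sigma]$. These classes satisfy the hypotheses of Theorem \ref{main}. Choose a curve $c\subset T$ with $\int_ca\neq0$. In $W$, the torus $c\times S^1\subset Y_1$ is homologous to the sum of its two counterparts in $Y_2$. The class $\omega_1$ is nonzero on the former and $\omega_2$ vanishes on the latter, so there is no extension.
\end{remark}

\section{Applications}\label{applications}

\begin{proof}[Proof of Corollary \ref{reglue}]
For a suitable $h$, excision of $Y$ along two parallel copies of $\Sigma$ gives $\widetilde Y\amalg M$, where $M$ is a torus bundle. Equip $M$ with a multiple of an integral class that takes the value $\omega(\Sigma)$ on the fiber, and let $w_2$ be the basepoint in $M$. Theorems \ref{main} and \ref{bundle} give an $R$-linear isomorphism
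\[
\HF(Y;\Lambda_\omega)\cong\HF(\widetilde Y;\Lambda_{\widetilde\omega})\otimes_\Lambda\Lambda.
\]
On the right, $U_1$ acts as $U$ and $U_2$ acts as zero. On the left, both act as $U$, by \eqref{onto}. Hence $U$ acts as zero on both groups.
\end{proof}

\end{document}
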